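# Forcing isomorphism in unstable theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** If $T$ is unstable and $\kappa$ is an infinite cardinal, then $T$ has two non-isomorphic models that become isomorphic in every extension of the universe containing a new subset of $\kappa$. Thus every non-trivial forcing changes the isomorphism relation on the models of $T$. The case of random forcing is a conjecture of Farah. If $T$ has the independence property, the models can be found in any pseudo-elementary class of models of $T$.

## 1 Introduction

When a forcing makes two non-isomorphic models of a theory isomorphic, no system of invariants preserved by that forcing can classify the models of the theory. Following Shelah [9], call two structures *$\mathbb P$-twins* if they are not isomorphic but $\mathbb P$ forces them to be. Baldwin, Laskowski and Shelah [1] proved that every countable unclassifiable theory has $\mathbb P$-twins for some c.c.c. forcing $\mathbb P$. After a preliminary c.c.c. forcing, Laskowski and Shelah [5] obtained the same conclusion for superstable theories with countably many types and a type of infinite multiplicity. In both theorems the forcing is designed for the models.

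Much less has been known when the forcing is given in advance. Two results in [5, §5] point in opposite directions. The orders $\mathbb R$ and $\mathbb R\setminus\{0\}$ become isomorphic as soon as any real is added. On the other hand, the pseudo-elementary class of homogeneous linear orders has no Cohen twins. Farah conjectured that every countable unstable theory has twins for random forcing, and proved this for linear orders. The conjecture is recorded as open in [9], where Shelah asks which pairs $(T,\mathbb P)$ admit twins. He proves that twins exist when $T$ has the independence property and $\mathbb P$ is non-trivial and adds no $\omega$-sequence. He also announces further cases for a sequel.

The main result of this paper, Theorem 6.1, settles the question for all unstable theories and all forcings. **For every unstable $T$ and every infinite $\kappa$, there is a single pair of non-isomorphic models of $T$ that become isomorphic whenever a subset of $\kappa$ is added.** The proof is in ZFC, and $T$ need not be countable.

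The theorem on homogeneous orders shows that no proof can work with an arbitrary Skolemization of $T$. We therefore divide the unstable theories by a new weakening of the independence property, which we call keyed independence. Both cases use a linear continuum that any new subset of $\kappa$ disconnects (Section 2).

If $T$ has keyed independence, we join the ends of the continuum to form a circle and code its trivial and its twisted $\mathbb Z$-cover into two models. An isomorphism in the ground universe would give a continuous section of the twisted cover. This argument, in Sections 3 and 4, works in every pseudo-elementary class.

If $T$ does not have keyed independence, a theorem of Simon [10] provides a linear quasi-order. In Section 5 we choose Skolem functions so that all unwanted cuts of a certain kind in this order are filled. The index order of an Ehrenfeucht–Mostowski model can then be recovered from the cuts that remain. The last section gives examples marking the limits of the results.

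The reader needs the basic facts about indiscernibles, stationary sets and $\Delta$-systems. The theorems of Milliken and Simon are stated where they are used. Throughout, $T$ is a complete $L$-theory, $|T|$ is infinite, and $\mathfrak C$ is a large saturated model of $T$. Products of linear orders are ordered lexicographically, and $I^*$ is the reverse of $I$.

## 2 A continuum and its gaps

Fix an infinite cardinal $\kappa$. A *$\kappa$-extension* is a transitive model $V'\supseteq V$ of ZFC containing a subset of $\kappa$ that is not in $V$. All structures below are formed in $V$.

Let $\Gamma$ be the lexicographic order $2^\kappa$ with each pair of adjacent points identified. It is a complete dense order, hence connected. We call its endpoints $0$ and $1$, and $[0,1)$ and $(0,1]$ always denote intervals of $\Gamma$. For an infinite cardinal $\chi\le\kappa$, put
$$\Gamma_\chi=\chi\times[0,1)\;+\;\chi^*\times(0,1].$$
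This order has exactly one gap. The next lemma is in the spirit of [5, Example 5.1].

**Lemma 2.1.** *In every $\kappa$-extension, $\Gamma\cong\Gamma_\chi$ for some infinite cardinal $\chi\le\kappa$ of $V$.*

**Proof.** Let $\chi$ be the least ordinal with a new subset. It is an infinite cardinal of $V$. Choose a new $\sigma\in2^\chi$ with $\sigma(2\xi)\ne\sigma(2\xi+1)$ for all $\xi$. Its proper initial segments lie in $V$, and it takes each value on a set of order type $\chi$.

Partition $(2^\kappa)^V$ according to the first point of disagreement with $\sigma$. Each piece is convex and isomorphic to $(2^\kappa)^V$, and the pieces are ordered like $\chi+\chi^*$. Identifying adjacent points gives $\Gamma_\chi$. ∎

A linear order is *$\lambda$-like* if it has size $\lambda$ and its proper initial segments are smaller. To handle all possible $\chi$ at once, we use a parity device like that of [2].

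**Lemma 2.2.** *If $\lambda>2^\kappa$ is regular, there are $2^\lambda$ pairwise non-isomorphic $\lambda$-like dense orders without endpoints that are all isomorphic in every $\kappa$-extension.*

**Proof.** Let $u$ be a finite set of infinite cardinals $\le\kappa$. For each infinite cardinal $\chi\le\kappa$, take $\Gamma_\chi$ if $\chi\in u$ and $\Gamma$ otherwise, and delete its last point. Form the sum of these orders in increasing order of $\chi$, and delete its first point. The resulting order $B_u$ has exactly $|u|+1$ connected components, none of them a singleton.

The sets $u$ of even size form a group under symmetric difference. Let $c$ be a homomorphism onto this group from a non-trivial ordered free abelian group $G$ of size at most $\kappa$. Put
$$J_0=\sum_{g\in G}(\mathbb Q+B_{c(g)}),\qquad J_1=\sum_{g\in G}(\mathbb Q+B_{c(g)\triangle\{\omega\}}).$$
In a $\kappa$-extension, Lemma 2.1 gives a $\chi$ such that $B_u\cong B_{u\triangle\{\chi\}}$ for all $u$. Translating by an element of $c^{-1}(\{\omega\}\triangle\{\chi\})$ then shows $J_1\cong J_0$. So the orders
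$$I_\varepsilon=\sum_{\iota<\lambda}\big((\mathbb R\setminus\mathbb Q)+J_{\varepsilon(\iota)}\big),\qquad\varepsilon\in2^\lambda,$$
all become isomorphic.

In $V$, the displayed copies of $\mathbb R\setminus\mathbb Q$ and $\mathbb Q$ are the maximal convex subsets of $I_\varepsilon$ consisting of one-point components. The uncountable ones separate the summands $J_{\varepsilon(\iota)}$, and the countable ones separate the $B_u$. The parity of $|u|$ therefore recovers $\varepsilon$. ∎

For the other half of the proof we regard $[0,1)$ as a circle.

**Definition 2.3.** An *approach* is a sequence $A=\langle d_i:i\le\rho\rangle$ of distinct points of $[0,1)$, with $\rho$ a limit ordinal, such that $\langle d_i:i<\rho\rangle$ is monotone and either converges to $d_\rho$, or converges to $1$ while $d_\rho=0$. For $t\in\{0,1\}$, an integer-valued function $h$ on the points of $A$ is *$t$-continuous* if $h(d_i)-h(d_\rho)$ is eventually $0$ in the first case and eventually $t$ in the second.

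An approach has at most $\kappa$ points, since $2^\kappa$ has no strictly monotone sequence of length $\kappa^+$.

**Lemma 2.4.**

1. *In $V$, no $F:[0,1)\to\mathbb Z$ is $1$-continuous on every approach.*
2. *In every $\kappa$-extension there is $g:[0,1)\to\mathbb Z$ whose restriction to each approach from $V$ is $1$-continuous and belongs to $V$.*

**Proof.** (1) Extend such an $F$ by $F(1)=F(0)+1$. If $F$ were not locally constant at some $x\in\Gamma$, there would be a monotone transfinite sequence converging to $x$ on which $F\ne F(x)$. So $F$ is locally constant, contradicting the connectedness of $\Gamma$.

(2) By Lemma 2.1, $\Gamma$ acquires a gap. Let $g$ be $0$ below it and $1$ above it. Then $g$ is locally constant, and it changes value at most once along any monotone sequence. ∎

## 3 Keyed independence

**Definition 3.1.** An *$(n,N)$-system* for a formula $\psi(x,y,z)$ consists of tuples $p_\eta$ $(\eta\in N^n)$, $c_\nu$ $(\nu\in N^{<n})$ and $a_{m,i}$ $(m<n,\ i<N)$ such that, whenever $i\le\eta(m)$,
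$$\models\psi(p_\eta,c_{\eta\restriction m},a_{m,i})\iff i=\eta(m).$$
The theory $T$ has the *keyed independence property* (KIP) if some formula has $(n,N)$-systems for all finite $n$ and $N$.

Thus $\eta$ can be read from $p_\eta$ one digit at a time, using a key that depends on the digits already read. The independence property implies KIP, with no key needed. Naming constants does not affect KIP, since they can be included in the keys.

We now construct indiscernibles adapted to this property. Fix an infinite cardinal $\lambda$. Let $\Omega=\lambda\times\mathbb Q$, and let $\Lambda$ be $\Omega$ with a new least element $*$. The *height* of $(\alpha,r)$ is $\alpha$. We consider functions $s:\Omega\to\Lambda$, and call their arguments *levels*. The *levels of $s$* are those $v$ with $s(v)\ne *$.

Let $X$ be the set of all $s$ whose levels form a well-ordered set with finitely many members of each height. We use the following notation.

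- $o$ is the function with constant value $*$.
- The *truncation* $s\restriction v$ agrees with $s$ below $v$ and is $*$ from $v$ on.
- The *span* $\operatorname{sp}(s)$ is the set of heights of the levels of $s$ and of its values there.
- For $s\ne s'$, $\Delta(s,s')$ is the first level at which they differ.

The *splitting levels* of a finite tuple $\bar s$ from $X$ are the levels $\Delta(s_i,s_j)$. Each splitting level $v$ gives a linear quasi-order on the indices, by comparison of the values $s_i(v)$. The list of these quasi-orders, in increasing order of $v$, is the *shape* of $\bar s$.

**Lemma 3.2.** *Suppose that $\psi$ witnesses KIP and that $T_1\supseteq T$ is a consistent $L_1$-theory. In some model of $T_1$ there are tuples $\mathbf p(s)$, $\mathbf c(s,s')$, $\mathbf a(s,s')$, for $s\ne s'$ in $X$, such that:*

1. *the $L_1$-type of the family of tuples attached to the entries of $\bar s$ depends only on the shape of $\bar s$;*
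2. *if $\Delta(s,s')=\Delta(u,u')=w$, $q\restriction w=s\restriction w$ and $u(w)\le q(w)$, then $\psi(\mathbf p(q),\mathbf c(s,s'),\mathbf a(u,u'))$ holds if and only if $u(w)=q(w)$.*

**Proof.** By compactness it suffices to treat a finite $Y\subseteq X$ and, in (1), finitely many formulas. Take $N$ large. By compactness again, a model of $T_1$ contains a system as in Definition 3.1 with $p_\eta,c_\eta$ defined for all $\eta\in N^{<\omega}$. To distinct $\eta,\eta'$ of the same length, first differing at $m$, attach $p_\eta$, $c_{\eta\restriction m}$ and $a_{m,\eta(m)}$.

A *strong embedding* of $N^{\le r}$ or $N^{<\omega}$ into $N^{<\omega}$ is a map $e$ such that $e(\nu^\frown i)$ extends $e(\nu)^\frown i$ and the length of $e(\nu)$ depends only on that of $\nu$. Milliken's theorem [6] says that for every finite colouring of the strong embeddings of $N^{\le r}$, there is a strong embedding $e$ of $N^{<\omega}$ such that all composites $e\circ e'$ have the same colour. Pulling our system back along such an $e$ gives another system.

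Let $\bar\eta$ be a tuple of at most $|Y|$ sequences of equal length, with $r$ splitting levels. Deleting all other coordinates gives its *reduction*, a tuple from $N^r$. Some strong embedding of $N^{\le r}$ carries the reduction to $\bar\eta$. After finitely many applications of Milliken's theorem, we may therefore assume that the truth values of our formulas at $\bar\eta$ depend only on its reduction.

The number of possible truth assignments does not depend on $N$. So Ramsey's theorem gives a large $H\subseteq N$ such that, for reductions with digits in $H$, the truth values depend only on the order type of the array of digits.

Let $v_0<\dots<v_{k-1}$ be the splitting levels of $Y$. Divide $H$ into $k$ consecutive blocks, and embed the values of $Y$ at $v_m$ into the $m$th block, preserving order. This maps $Y$ into $H^k$. For a tuple from $Y$, the order type of the digits in the reduction of its image depends only on its shape. This gives (1), and (2) is the defining property of a system. ∎

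We will use the following method of producing tuples of a given shape.

**Lemma 3.3 (Copying Lemma).** *Let $\bar u,\bar u'$ be non-empty tuples from $X$ of equal length, let $\bar x$ be another tuple, and let $W$ be a finite set of levels containing the splitting levels of $\bar u\bar x$. Let $\iota:W\to\Omega$ be strictly increasing. For $v\in W$, let $\iota_v$ be a strictly increasing map from the values of $\bar u\bar x$ at $v$ into $\Lambda$. Suppose that*
$$u_i'(\iota v)=\iota_v(u_i(v)),\qquad\Delta(u_i',u_j')=\iota\Delta(u_i,u_j),$$
*and that $u_i'=u_j'$ when $u_i=u_j$.*

*For an entry $x$ of $\bar x$, put $x'=u_i'$ if $x=u_i$. Otherwise choose $i$ maximizing $v_x=\Delta(x,u_i)$, and obtain $x'$ from $u_i'\restriction\iota v_x$ by setting $x'(\iota v)=\iota_v(x(v))$ for all $v\in W$. Then $\bar u'\bar x'$ has the same shape as $\bar u\bar x$.*

In the last situation we say that *$x$ follows $u_i$ until $v_x$*.

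**Proof.** The values at the levels in $\iota W$ are correctly ordered. So it suffices to show, for distinct entries $x,y$ of $\bar u\bar x$, that $x'$ and $y'$ agree at all other levels below $\iota\Delta(x,y)$. Say that they follow $u_i$ and $u_j$, where an entry of $\bar u$ follows itself forever.

If $v_x<\Delta(x,y)$, then $v_y=v_x$, and $u_i,u_j$ agree below this level. Hence $x',y'$ agree everywhere outside $\iota W$. If $v_x,v_y\ge\Delta(x,y)$, then $u_i',u_j'$ agree below $\iota\Delta(x,y)$, and there $x',y'$ agree with them. ∎

## 4 Twisted models

*Throughout this section, $T$ has KIP and $T_1\supseteq T$ is a consistent $L_1$-theory, which we may assume has Skolem functions.* Put
$$\theta=|T_1|^\kappa,\qquad\mu=2^\theta,\qquad\lambda=\mu^+.$$
Fix $\pi:\lambda\to[0,1)$ taking every value $\lambda$ times.

**Lemma 4.1.** *There is a stationary $S\subseteq\lambda$, consisting of ordinals of cofinality $\omega$, such that every club in $\lambda$ contains a continuous increasing $\kappa^+$-sequence disjoint from $S$.*

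**Proof.** Take $\kappa^{++}$ disjoint stationary sets of ordinals of cofinality $\omega$. If each had a club witnessing failure, these clubs would have a club intersection, since $\kappa^{++}<\lambda$. The first $\kappa^+$ points of that intersection miss one of the stationary sets, a contradiction. ∎

Fix injections $g_\zeta:\zeta\to\mu$ for $\zeta<\lambda$. Call $K\subseteq\lambda$ *tight* if, for $\xi<\zeta\in K$, we have $\xi\in K\iff g_\zeta(\xi)\in K$. Two tight sets with the same intersection with $\mu$ agree below each of their common points.

**Definition 4.2.** A *rung* is a pair $(\xi,\alpha)$ with $\xi<\alpha<\lambda$. A *block* over an approach $A$ is a set of rungs such that:

- the intervals $[\xi,\alpha]$ are pairwise disjoint;
- $(\xi,\alpha)\mapsto\pi(\xi)$ is a bijection onto the points of $A$;
- the ordinals occurring in the rungs have no limit point in $S$.

A *chain* $e$ consists of an approach $A$ and a sequence $\langle K_n,b_n:n<\omega\rangle$. The $K_n$ are increasing tight sets of size at most $\theta$, and $b_n$ is a block over $A$ whose ordinals lie in $K_n$ and, if $n>0$, above $\sup K_{n-1}$. Put $K_e=\bigcup_nK_n$ and $\delta_e=\sup K_e$. *Finite chains* are defined in the same way.

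The next lemma is a form of Shelah's strong black box. Its proof follows the usual one; see [3, Chapter XIII], [4] and [8].

**Lemma 4.3.** *There is a set $\mathcal E$ of chains with the following properties.*

1. *If $e\ne e'$ belong to $\mathcal E$, the ordinals in $K_e$ that occur in rungs of $e'$ are bounded below $\delta_e$.*
2. *Let $\mathcal T$ be a non-empty set of finite chains over one approach, closed under initial segments. Suppose that for every $\varepsilon<\lambda$, each member has a one-step extension in $\mathcal T$ whose new block lies above $\varepsilon$. Then some $e\in\mathcal E$ has all its finite initial segments in $\mathcal T$.*

**Proof.** The *type* of a finite chain ending with $(K_n,b_n)$ consists of $A$, the set $K_n\cap\mu$, and the isomorphism type of $(K_n,<,K_m,b_m)_{m\le n}$. The type of a chain is the sequence of types of its finite initial segments. There are at most $\mu$ such sequences $\tau$. Choose disjoint stationary sets $S_\tau\subseteq S$. Put $e\in\mathcal E$ when $\delta_e\in S_\tau$ for the type $\tau$ of $e$.

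(1) This is clear if $\delta_{e'}<\delta_e$. If $\delta_{e'}>\delta_e$, only finitely many blocks of $e'$ have ordinals below $\delta_e$, and none accumulates at $\delta_e\in S$.

If $\delta_{e'}=\delta_e$, the chains have the same type. Were $K_e\cap K_{e'}$ unbounded, tightness would give $K_e=K_{e'}$. The isomorphisms between the finite initial segments cohere to an order automorphism of this set of ordinals. It must be the identity, so $e=e'$.

(2) For each $\tau$ consider the following game. At each move, player I names an ordinal below $\lambda$. Player II must extend the current finite chain by one step in $\mathcal T$, with the new block above that ordinal and with the type prescribed by $\tau$. Player II wins by never getting stuck. The game is closed, hence determined.

Suppose I has a winning strategy for every $\tau$. Build a branch through $\mathcal T$, placing each block above the at most $\mu$ ordinals proposed by the strategies for the types still compatible with the play. This branch defeats the strategy for its own type. So II has a winning strategy for some $\tau$.

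Choose $\delta\in S_\tau$ such that all responses to finite sequences from $\delta$ are bounded below $\delta$. Playing against a sequence cofinal in $\delta$ produces the required chain. ∎

For $e\in\mathcal E$ over $A$ and an integer-valued function $h$ on $A$, define the *thread* $s_{e,h}\in X$ by
$$s_{e,h}(\xi,0)=\big(\alpha,h(\pi(\xi))\big)\quad\text{for each rung }(\xi,\alpha)\text{ of }e,$$
with value $*$ at all other levels. For $t\in\{0,1\}$, let $X_t$ be the closure of the set of threads with $t$-continuous $h$ under truncations and changes at finitely many levels. Let $M_t$ be the Skolem hull of the tuples attached to $X_t$ by Lemma 3.2. It has size $\lambda$. We write tuples from $M_t$ as $\sigma(\bar s)$, where $\sigma$ is a tuple of terms in the generators attached to $\bar s$.

**Theorem 4.4.** *The $L$-reducts of $M_0$ and $M_1$ are not isomorphic. In every $\kappa$-extension, $M_0$ and $M_1$ are isomorphic as $L_1$-structures.*

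**Proof.** In a $\kappa$-extension, take $g$ from Lemma 2.4(2). At each level of height $\xi$, replace every value $(\alpha,r)$ by $(\alpha,r+g(\pi(\xi)))$. This preserves shapes, respects truncations and finite changes, and sends $s_{e,h}$ to $s_{e,h+g}$. It is therefore a bijection from $X_0$ onto $X_1$ and induces an $L_1$-isomorphism.

Now suppose that $f:M_0\to M_1$ is an $L$-isomorphism in $V$. We shall extract from $f$ a function contradicting Lemma 2.4(1).

For $P\subseteq\lambda$, let $X_t(P)=\{s\in X_t:\operatorname{sp}(s)\subseteq P\}$, and let $M_t(P)$ be the corresponding Skolem hull. Call $P$ *closed* if it is tight, $|P|\le\theta$, and $f[M_0(P)]=M_1(P)$. Spans have size at most $\kappa$ and $\theta^\kappa=\theta$. Closing off in $\kappa^+$ steps, we can therefore assign to every $Y\subseteq\lambda$ of size at most $\theta$ a closed set $\operatorname{cl}(Y)\supseteq Y$.

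Let $E$ be the set of $\beta<\lambda$ such that $\operatorname{cl}(Y)\subseteq\beta$ for every such $Y\subseteq\beta$. Since $\mu^\theta=\mu$, the set $E$ contains all points of cofinality $\theta^+$ in some club.

*Sites.* Fix $\xi<\lambda$ and put $w=(\xi,0)$. For $\gamma<\lambda$ let $y_\gamma=\mathbf a(u_\gamma,o)\in M_0$, where $u_\gamma$ has the single level $w$ and $u_\gamma(w)=(\gamma,0)$. Write $f(y_\gamma)=\sigma_\gamma(\bar z_\gamma)$. Apply the $\Delta$-system lemma to the spans of the $\bar z_\gamma$, and choose $\beta\in E$ above $\xi$ and the root. By the pigeonhole principle there are $\beta\le\alpha^-<\alpha$ with
$$f(y_{\alpha^-})=\sigma(\bar z^-),\qquad f(y_\alpha)=\sigma(\bar z^+),\tag{1}$$
where $\bar z^+$ is obtained from $\bar z^-$ by an increasing map of heights that fixes the heights below $\beta$ and keeps the others at least $\beta$.

For each $\gamma<\lambda$ and each $d\in[0,1)$, choose such data with $\xi>\gamma$ and $\pi(\xi)=d$. Let $P_\gamma$ be a closed set containing $\xi,\beta,\alpha^-,\alpha,\alpha+1$ and the spans of $\bar z^\pm$, for all $d$.

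Thin out to $\lambda$ indices for which the $P_\gamma$ form a $\Delta$-system with root $R$, each $P_\gamma\setminus R$ lies above $R$, and none of the chosen $\xi$ is in $R$. For each remaining $\gamma$ and each $d$, call $(P_\gamma,\xi,\beta,\alpha)$ a *site over $d$*. Its rung is $(\xi,\alpha)$ and its level is $w=(\xi,0)$.

Consider a site $(P,\xi,\beta,\alpha)$. The *exit* of $z\in X_t(P)$ is the first level $v$ of $z$, if there is one, such that $v$ or $z(v)$ has height at least $\beta$. Call $(q,K)$ *suitable* for the site if $q\in X_0$, $K$ is closed, and:

- $P\cap\beta\subseteq K\subseteq\beta$ and $\operatorname{sp}(q\restriction w)\subseteq K$;
- $q(w)=(\alpha,0)$;
- $q$ has infinitely many levels below $w$, and their heights lie above $R$ and below $P\setminus R$;
- the levels of $q$ above $w$ have heights above $P$.

Given such a pair, and tuples $y,y'$ from $M_0(P)$, write $y\sim y'$ if they have the same $L$-type over $M_0(K)\cup\mathbf p(q)$.

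**Claim 1.** *The relation $\sim$ does not depend on the suitable pair.*

**Proof.** Let $(q,K)$ and $(q',K')$ be suitable. Given $\bar z$ from $X_0(P)$ and $\bar x$ from $X_0(K)$, it suffices to find $\bar x'$ from $X_0(K')$ such that $q'\bar z\bar x'$ has the shape of $q\bar z\bar x$. We use the Copying Lemma with $\bar u=q\bar z$ and $\bar u'=q'\bar z$.

Let $W$ consist of $w$, the splitting levels of $q\bar z\bar x$, and the exits of the entries of $\bar z$. Every entry of $\bar z\bar x$ splits from $q$ at or before $w$. So each member of $W$ has height in $P\cup K$.

Let $\iota$ fix the levels with height in $P$. Let it send the levels of $q$ below $w$ increasingly to levels of $q'$ below $w$, the first level of $q$ going to that of $q'$. At each remaining $v\in W$, all entries of $q\bar z$ have value $*$. If $v<w$, place $\iota v$ just below the image of the next level already treated. If $v>w$, place it just above the image of the preceding one. These neighbouring images have heights in $K'$. Each height carries a copy of $\mathbb Q$, so we can arrange that $\iota v$ has that same height and that all entries of $q'\bar z$ are $*$ there.

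Let $\iota_v$ fix $*$ and the values of $\bar z$, and send $q(v)$ to $q'(\iota v)$. This prescription is increasing, and it sends heights below $\beta$ into $K'$. By density it extends so that the values of $\bar x$ other than $*$ receive heights in $K'$. For $z$ in $\bar z$, the level $\Delta(q,z)$ is the least level of either $q$ or $z$, and likewise for $q'$. Thus the hypotheses of the Copying Lemma hold.

It remains to check that each $x'$ has span in $K'$. The finitely many changes use heights in $K'$. If $x$ follows $q$ until $v$, then $v\le w$, so $q'\restriction\iota v$ has span in $K'$. If $x$ follows $z$ until $v$, then $v$ is not above the exit of $z$. Neither is $\iota v$, so $z\restriction\iota v$ has span in $P\cap\beta\subseteq K'$. The same holds if $x=z$. ∎

Transport $\sim$ to $M_1(P)$ by $f$. For an order automorphism $j$ of $\mathbb Q$, let $jz$ be obtained from $z$ by replacing $z(w)$ by $(\alpha,j(r))$ if $z(w)=(\alpha,r)$, and making no other change. Associate with the site the set $Z$ of integers $k$ such that
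$$\sigma(\bar z)\not\sim\sigma(j\bar z)$$
for some $\sigma$, some $\bar z$ from $X_1(P)$, and some $j$ fixing every rational $\le k-1$. The *number* of the site is $\max Z$. If there is no suitable pair or no maximum, let the number be $0$.

There are at most $\mu$ functions from $[0,1)$ to $\mathbb Z$. After thinning the indices $\gamma$ once more, all sites over $d$ have the same number $F(d)$. We fix an approach $A=\langle d_i:i\le\rho\rangle$ and show that $F$ is $1$-continuous on it.

*A chain of sites.* Consider finite chains over $A$ whose rungs, in increasing order, are those of sites $(P^i,\xi^i,\beta^i,\alpha^i)$, where $P^i\setminus R$ lies above $P^l$ for all $l<i$. Put
$$K^i=\operatorname{cl}\Big((P^i\cap\beta^i)\cup\bigcup_{l<i}(P^l\cup K^l)\Big).$$
Inductively $K^i\subseteq\beta^i$. Let $\mathcal T$ consist of those finite chains of this kind in which $K_n$ contains $P^i\cup K^i$ for every rung in $b_n$.

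This family satisfies the hypothesis of Lemma 4.3(2). Indeed, above any given bound there is a club with some $P_\gamma\setminus R$ between any two of its points. Take a continuous $\kappa^+$-sequence in this club missing $S$, and choose the sites of the next block between its successive terms.

Let $e\in\mathcal E$ be given by the lemma. Put $\delta=\delta_e$ and $q=s_{e,0}\in X_0$. For each site of $e$ after the first block, $(q,K^i)$ is suitable. Write
$$f(\mathbf p(q))=\tau(\bar s)$$
with $\bar s$ a non-empty tuple from $X_1$. At these sites, $\sim$ on $M_1(P^i)$ is equality of types over $M_1(K^i)\cup\tau(\bar s)$.

Call an entry $s$ of $\bar s$ *native* if it differs at only finitely many levels from a thread $s_{e,h_s}$ with $h_s$ $1$-continuous. Call it *foreign* otherwise. By Lemma 4.3(1), the heights in $K_e$ of the levels of a foreign entry are bounded below $\delta$. Let $W_0$ consist of:

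- the splitting levels of $\bar s$;
- the levels at which a native entry differs from its thread;
- for each foreign entry, all its levels with height in $K_e$, and its first level with height outside $K_e$, if any.

Apart from finitely many levels, the heights in $W_0$ are bounded below $\delta$. Since the rungs of a chain occupy disjoint intervals, the same is true of the values of $\bar s$ on $W_0$. So there is $\varepsilon<\delta$ such that none of these levels and values has height in $[\varepsilon,\delta)$.

Call a site of $e$ *late* if some earlier block lies entirely above $\varepsilon$. Let $(P,\xi,\beta,\alpha)$ be a late site over $d$, let $K$ be its set $K^i$, and put $\zeta=\min(P\setminus R)$. We have the following two facts.

**(a)** At $w$, a native $s$ has value $(\alpha,h_s(d))$ and a foreign $s$ has value $*$. At every other level with height in $(K\cup P)\setminus\zeta$, all entries of $\bar s$ are $*$. If $v\ne w$ has height in $K\cup P$ or belongs to $W_0$, no value of $\bar s$ at $v$ has height in $[\zeta,\delta)$.

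**(b)** Let $s$ be an entry of $\bar s$. For $x\in X_1(K)$ different from $s$, the level $\Delta(x,s)$ is in $W_0$ or has height in $K$; it is at most $w$ if $s$ is native. For $z\in X_1(P)$ different from $s$, the level $\Delta(z,s)$ is in $W_0$ or has height in $K\cup P$; its height is below $\zeta$ if $s$ is native.

Fact (a) follows from the choice of $\varepsilon$, since earlier rungs of $e$ lie below $\zeta$ and later ones lie above $P$. For (b), a function with span in $K_e$ must split from a foreign $s$ no later than the first level of $s$ with height outside $K_e$. A native $s$ differs from $x$ at $w$, and it differs from $z$ at any earlier rung above $\varepsilon$. Its levels up to $w$ are in $W_0$ or have heights in $K$.

**Claim 2.** *For a late site, $Z$ is non-empty and bounded above. Hence $\max Z=F(d)$.*

**Proof.** Suppose $k-1\ge h_s(d)$ for every native $s$. Any $j$ fixing the rationals $\le k-1$ then fixes $\bar s$ and $X_1(K)$ pointwise. Since $j$ preserves shapes, $k\notin Z$.

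For non-emptiness, let $x=q\restriction w$, and let $x'$ result from giving $x$ the value $(\xi,0)$ at $w$. Both belong to $X_0(K)$. By Lemma 3.2(2), the formula $\psi(\mathbf p(q),\mathbf c(x,x'),\cdot)$ holds of $y_\alpha$ and fails of $y_{\alpha^-}$. In the notation of (1), therefore, $\sigma(\bar z^-)\not\sim\sigma(\bar z^+)$.

We need an observation about a tuple $\bar z$ from $X_1(P)$. Move its levels with heights in $P\setminus\beta$ to other such levels, preserving their order. At each level, do the same to its values with heights in $P\setminus\beta$. If the order of the values of $\bar z\bar s$ at $w$ is preserved, then so is the shape of $\bar z\bar s\bar x$, for every $\bar x$ from $X_1(K)$.

To see this, let $z^0$ be the truncation of $z$ at its exit, or $z$ itself if it has none. These functions are unaffected by the move, and we may include them in $\bar x$. By (a) and (b), each entry of $\bar s\bar x$ differs from $z$ at or before its exit. Hence every splitting level of $\bar z\bar s\bar x$ is a splitting level of $\bar s\bar x$ or of $\bar z\bar z^0$. By (b), those of the first kind have heights outside $[\beta,\delta)$. By (a), at each splitting level other than $w$ the values of $\bar s\bar x$ avoid the heights in $[\beta,\delta)$. They are all $*$ at levels with height in $P\setminus\beta$. Thus the move preserves the order of the splitting levels and the order of the values at each.

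Now form $\bar z^1$ and $\bar z^2$ from $\bar z^-$ by replacing its values at $w$ of height at least $\beta$ by values of height $\alpha$. Do this so that, at $w$, the values of $\bar z^1\bar s$ are ordered like those of $\bar z^-\bar s$, and the values of $\bar z^2\bar s$ like those of $\bar z^+\bar s$. The observation gives
$$\sigma(\bar z^1)\sim\sigma(\bar z^-)\not\sim\sigma(\bar z^+)\sim\sigma(\bar z^2).$$
Also $\bar z^2=j\bar z^1$ for some $j$ that is the identity outside a bounded interval. So $Z\ne\emptyset$. ∎

**Claim 3.** *Let $d,d'$ be points of $A$ and let $m\in\mathbb Z$. If $h_s(d')=h_s(d)+m$ for every native $s$, then $F(d')=F(d)+m$.*

**Proof.** Take a late site $(P,\xi,\beta,\alpha)$ over $d$ and a site $(P',\xi',\beta',\alpha')$ over $d'$ in a later block. Use primes for the objects attached to the second site, and note that $K\subseteq K'$. By Claim 2 and symmetry, it suffices to prove $Z+m\subseteq Z'$.

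Let $\sigma,\bar z,j$ witness $k\in Z$. Choose $\bar x$ from $X_1(K)$ such that $\sigma(\bar z)$ and $\sigma(j\bar z)$ have different types over $\tau(\bar s)$ and terms in $\bar x$. We copy the tuple $(\bar z,j\bar z,\bar x)$, with $\bar u=\bar u'=\bar s$. Let $W$ consist of $w$ and the splitting levels of $(\bar s,\bar z,j\bar z,\bar x)$. On the finitely many levels and values involved, use a single increasing map $\iota$ that fixes $*$ and acts as follows.

| Height of the argument | Image |
|---|---|
| below $\zeta$, or at least $\delta$ | unchanged |
| in $[\zeta,\beta)$ | of height $\xi'$, with $\iota w=w'$ |
| in $[\beta,\alpha)$ | of height $\beta'$ |
| $\alpha$ | $(\alpha,r)\mapsto(\alpha',r+m)$ |
| in $(\alpha,\delta)$ | of height $\alpha'+1$ |

By (b), every $v\in W$ is in $W_0$ or has height in $K\cup P$. Fact (a) at the two sites, together with the hypothesis on $m$, now gives $s(\iota v)=\iota(s(v))$ for each entry $s$ of $\bar s$. The splitting levels of $\bar s$ are fixed. So the Copying Lemma applies.

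By (a) and (b), $z$ and $jz$ split from each entry of $\bar s$ at the same level. The copy therefore has the form $(\bar z',j'\bar z',\bar x')$, where $j'(r)=j(r-m)+m$. It witnesses $k+m\in Z'$, provided that $\bar z'$ has span in $P'$ and $\bar x'$ has span in $K'$.

The finitely many changes made in copying respect these requirements, since $P\cap\zeta=R$ and $K\subseteq K'$. It remains to examine $s\restriction\iota v$ when an entry follows $s$ until $v$.

Suppose $s$ is foreign. If $\iota v\ne v$, then $v$ has height in $[\zeta,\delta)$. All levels of $s$ below $v$ have heights in $K_e$. So its next level, if there is one, lies in $W_0$ and has height at least $\delta$. In every case, then, $s\restriction\iota v=s\restriction v$. This has span in $K$ if the entry comes from $\bar x$. It has span in $P$, hence by (a) in $R$, if the entry comes from $\bar z$. The same reasoning covers an entry equal to $s$.

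Suppose $s$ is native. For an entry of $\bar z$, fact (b) gives $\iota v=v<w$, and again the span lies in $R$. For an entry of $\bar x$ we have $\iota v\le w'$. Then $s\restriction\iota v$ is obtained from $s\restriction v$ by adding only rungs of $e$ before $w'$, so its span lies in $K'$. ∎

There are finitely many native entries, and each $h_s$ is $1$-continuous. For all sufficiently large $i<\rho$, Claim 3 therefore applies to $d_\rho,d_i$, with $m=0$ or $m=1$ according to the case in Definition 2.3. So $F$ is $1$-continuous on $A$. Since $F$ was defined before $A$ was chosen, this contradicts Lemma 2.4(1). ∎

## 5 Filling cuts

*Throughout this section, $T$ is unstable and does not have KIP.* In particular $T$ does not have the independence property, so the following theorem applies.

**Theorem 5.1 (Simon [10]).** *If $T$ is unstable and does not have the independence property, then over some finite set of parameters there are a type-definable set $D$ and a linear quasi-order on $D$ with infinitely many classes whose strict part $\prec$ is type-definable.*

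We name the parameters for the rest of this section. Writing $x\prec y$ includes the assertion that $x,y\in D$. Fix an infinite $\prec$-increasing indiscernible sequence. A *$\Sigma$-sequence* is any sequence with the same Ehrenfeucht–Mostowski type.

Filling some cuts while preserving others is a familiar method in dependent theories; see [7]. The form needed here comes from the failure of KIP.

**Lemma 5.2 (Filling Lemma).** *Suppose that*
$$B^-+U^-+(a,a')+U^++B^+\qquad\text{and}\qquad B^-+(b,b')+B^+$$
*are $\Sigma$-sequences, with $B^\pm$ infinite and $a\prec b\prec b'\prec a'$. For $i<k$, let $e_i$ be a finite tuple and let $\mathcal U_i$ be a finite family of subsequences of $U^-+U^+$, each of order type $\mathbb Q$, that are mutually indiscernible over $B^-B^+aa'e_i$. Then there is $y$ with $b\prec y\prec b'$ such that each $\mathcal U_i$ is mutually indiscernible over $e_iy$.*

**Proof.** Suppose not. By compactness there are finitely many instances of indiscernibility, one of which fails for each $y$ between $b$ and $b'$. Two increasing tuples from $\mathbb Q$ can be connected through increasing tuples by changing one coordinate at a time. So we get a finite list of items $(\varphi,c,z,z')$ with these properties:

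- for some $i$, the tuple $c$ consists of $e_i$ and finitely many terms from $\mathcal U_i$, and $z,z'$ lie in the same open interval, determined by those terms, of one sequence in $\mathcal U_i$;
- every $y$ between $b$ and $b'$ satisfies $\varphi(y,c,z)\leftrightarrow\neg\varphi(y,c,z')$ for some item.

Let $\Psi$ consist of these formulas $\varphi$ and their negations. For the moment, allow an $(n,N)$-system to use a different member of $\Psi$ for each digit. We prove the following by induction on $n$.

> For every $N$ and every $\Sigma$-sequence $C^-+(x,x')+C^+$ with $C^\pm$ infinite, there is an $(n,N)$-system with all $a_{m,i}$ in $C^-\cup C^+$ and $x\prec p_\eta\prec x'$ for all $\eta$.

A system involves only finitely many terms of the sequence, so it is enough to prove this for one such sequence. The case $n=0$ is clear.

For the inductive step fix $N$, and take an $(n,N')$-system for $B^-+(b,b')+B^+$ with $N'$ very large. For each item, fix $2N$ terms of its interval below both $z$ and $z'$. Given $\eta$, choose an item for which $\varphi(p_\eta,c,\cdot)$ distinguishes $z$ from $z'$. This formula has the same truth value on $N$ of the fixed terms, and the opposite value on one of $z,z'$. We obtain $\psi\in\Psi$ and $z_0\prec\dots\prec z_{N-1}\prec z_*$ in that interval such that
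$$\neg\psi(p_\eta,c,z_l)\ \ (l<N),\qquad\psi(p_\eta,c,z_*).$$
The number of possible choices is independent of $N'$. By the product Ramsey theorem, they are constant on a product of $n$ subsets of $N'$ of size $N$. Restricting to this product gives an $(n,N)$-system.

For $l<N$, indiscernibility gives an automorphism $g_l$ that fixes $B^-B^+aa'c$ and sends $(z_0,\dots,z_{l-1},z_*)$ to $(z_0,\dots,z_l)$. Put
$$p'_{l^\frown\eta}=g_l(p_\eta),\quad c'_\emptyset=c,\quad c'_{l^\frown\nu}=g_l(c_\nu),\quad a'_{0,l}=z_l,\quad a'_{m+1,i}=a_{m,i}.$$
Every $p'_{l^\frown\eta}$ lies between $a$ and $a'$. So this is an $(n+1,N)$-system for $(B^-+U^-)+(a,a')+(U^++B^+)$, and the induction is complete.

In an $(n|\Psi|,n)$-system some formula is used for $n$ digits. Setting the other digits to $0$ gives an $(n,n)$-system for that formula. One formula works for infinitely many $n$, so $T$ has KIP, a contradiction. ∎

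We next describe the skeletons of our models. For a linear order $I$, put
$$I^\sharp=\sum_{r\in I}\big(I_{>r}\times\mathbb Q\;+\;(I_{>r})^*\times\mathbb Q\big).$$
The $r$th summand is the *block $r$*. It consists of a left and a right *half*. A *skeleton* is a $\Sigma$-sequence
$$B^-+\langle a_x:x\in I^\sharp\rangle+B^+,$$
where $B^-$ and $B^+$ have order type $\mathbb Q$. Put $B=B^-\cup B^+$. For $r<s$, let $U_{r,s}$ be the subsequence indexed by the two copies of $\{s\}\times\mathbb Q$ in block $r$. It has order type $\mathbb Q$. If $s<s'$, then $U_{r,s'}$ lies between the two halves of $U_{r,s}$.

**Definition 5.3.** A *blueprint* $\Phi$ consists of symbols $F$, each with a finite arity, together with a coherent specification of types. For each linear order $I$ it gives finite tuples $F(u)$ in $\mathfrak C$, where $u\subseteq I$ has the appropriate size. The type of $(F_1(u_1),\dots,F_k(u_k))$ depends only on the symbols and on the order type of $(u_1,\dots,u_k)$. We allow symbols to be given dummy arguments. Let $M(I)$ be the set of all coordinates of these tuples.

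The blueprint is *good* if it has nullary symbols for $B$ and binary symbols for the terms of the $U_{r,s}$, these tuples form a skeleton, and

$(\dagger)$ for every $s\in I$, the sequences $U_{r,s}$ $(r<s)$ are mutually indiscernible over $M(I_{<s})$.

The skeleton alone is a good blueprint, and the union of a chain of good blueprints is good.

To add an $n$-ary symbol $G$ to a good blueprint, it suffices to choose tuples $y_u$ $(u\in[I]^n)$ for one infinite $I$, so that $(\dagger)$ remains true when each $y_u$ with $u\subseteq I_{<s}$ is added to $M(I_{<s})$. Call such a family *admissible*. Ramsey's theorem and compactness then give a good extension with the symbol $G$. It satisfies every formula that the family satisfied for all arguments of a given order type.

**Lemma 5.4.** *There is a good blueprint $\Phi$ with at most $|T|$ symbols such that:*

1. *$M(I)$ is an elementary submodel of $\mathfrak C$ for every $I$;*
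2. *for all symbols $F^-,F^+$ of arity $n+k$, if some good extension of $\Phi$ has an $n$-ary symbol $G$ satisfying*
$$F^-(u\cup v)\prec G(u)\prec F^+(u\cup v)\quad\text{whenever }|u|=n,\ |v|=k,\ u<v,$$
*then $\Phi$ itself has such a symbol.*

**Proof.** We first show that a witness can be added for any consistent formula whose parameters are given by symbols applied to subsets of $u$. By compactness, it suffices to find an admissible family of witnesses on each finite initial segment of $I=\omega$.

Suppose the $y_u$ with $u\subseteq I_{<s}$ have been chosen. The sequences $U_{r,s}$ are mutually indiscernible over $M(I_{<s})$. By Ramsey's theorem and compactness, we can replace the family $(y_u)$ by a conjugate over $M(I_{<s})$ so that they stay mutually indiscernible over $M(I_{<s})$ together with the family. The earlier requirements involve only $M(I_{<s})$, so they are preserved. Now choose arbitrary witnesses for the sets $u$ with maximum $s$, and continue.

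Starting from the skeleton, go through all formulas and all triples $(F^-,F^+,n)$. Add a witness for each formula, and add a symbol as in (2) whenever a good extension has one. Repeat this $\omega$ times. The union satisfies (1) by the Tarski–Vaught test. It satisfies (2) because an extension of the union extends every earlier stage. ∎

Fix such a $\Phi$. An isomorphism of orders $I\cong J$, in $V$ or in any extension of $V$, induces an isomorphism $M(I)\cong M(J)$. We now prove a converse.

**Theorem 5.5.** *Let $\lambda>|T|$ be regular, and let $I,J$ be $\lambda$-like dense orders without endpoints. If $M(I)$ and $M(J)$ are isomorphic over $B$, then $I\cong J$.*

**Proof.** Using the isomorphism, regard $M=M(I)$ as having a second skeleton $B^-+\langle b_x:x\in J^\sharp\rangle+B^+$.

Let $r\in I$ and $y\in D(M)$. For large $s$, the sequence $U_{r,s}$ is indiscernible over $y$, so $y$ lies strictly below all its terms or strictly above them. Thus block $r$ determines a cut of $D(M)$. Its left half is cofinal in the lower side, and its right half is coinitial in the upper side. These cuts are strictly increasing in $r$. The same holds for the blocks $j\in J$ of the second skeleton.

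**Claim.** *If some $a_x$, $x\in I^\sharp$, lies above the cut of $j\in J$, then that cut is the cut of some $r\in I$.*

**Proof.** Suppose not. The cut of $j$ divides $I^\sharp$ into a lower part and a non-empty upper part. The division does not fall between the halves of a block, since the two cuts of $D(M)$ would then coincide.

The upper part has a coinitial subset of size less than $\lambda$. This is clear if there is no first block meeting it, because $I$ is $\lambda$-like. If $r$ is the first such block, the upper terms of the $U_{r,s}$, with $s$ below a suitable bound, form such a subset.

The right half of block $j$ has coinitiality $\lambda$. We can therefore choose an increasing sequence $\langle b_\iota^-:\iota<\lambda\rangle$ cofinal in its left half and a decreasing sequence $\langle b_\iota^+:\iota<\lambda\rangle$ coinitial in its right half, with every $b_\iota^+$ strictly between the lower and upper parts of the first skeleton.

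By the $\Delta$-system lemma we may assume
$$b_\iota^\pm=F^\pm(u\cup v_\iota),\qquad u<v_\iota<v_{\iota'}\ \ (\iota<\iota'),$$
for fixed $F^\pm$ and $u$. Add dummy arguments to $u$, discarding an initial segment of the indices, to arrange two more properties:

- $u$ contains some $r_0$ whose whole block is in the upper part;
- for $s>\max u$, each $U_{r,s}$ lies within one part.

The second is possible because at most one block is divided, and it is not divided between its halves. Put $n=|u|$. The following holds with $u'=u$.

> $(\ddagger)$ For every finite $Y\subseteq I$ there are $v<v'$ above $Y\cup u'$, and terms $a,a'$ of $B^-+\langle a_x\rangle$, such that
> $$a\prec F^+(u'\cup v')\prec F^+(u'\cup v)\prec a'.$$
> Moreover, whenever $r<s$ are in $Y$ and $s>\max u'$, the tuples $a,a'$ lie in $M(I_{<s})$ and no term of $U_{r,s}$ lies between them.

Indeed, take $v,v'$ among the $v_\iota$. Choose $s^*>\max u$ below all members of $Y$ that exceed $\max u$. For each $r\in Y\cup u$ with $r\le\max u$, select one term from each half of $U_{r,s^*}$. Select also one term of $B^-$. Let $a$ be the last selected term below the cut of $j$, and let $a'$ be the first above it. Consider a sequence $U_{r,s}$ as in $(\ddagger)$. If $r\le\max u$, it lies between two selected terms on the same side of the cut. If $r>\max u$, it lies above block $r_0$. This proves $(\ddagger)$ for $u$.

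All requirements in $(\ddagger)$ depend only on order types in $I$. As $I$ is dense without endpoints, $(\ddagger)$ holds for every $u'\in[I]^n$. For the same reason, whenever $u'<v<v'$ we have
$$F^-(u'\cup v)\prec F^-(u'\cup v')\prec F^+(u'\cup v')\prec F^+(u'\cup v),$$
and the last two tuples form a $\Sigma$-sequence together with $B^-$ and $B^+$.

Well-order $[I]^n$. We choose an admissible family $(y_{u'})$ one member at a time, so that
$$F^-(u'\cup v)\prec y_{u'}\prec F^+(u'\cup v)\quad\text{for all }v>u'.$$
At the step for $u'$, consider finitely many of the requirements, and let $Y$ contain all indices that they mention. Take $a,a',v,v'$ from $(\ddagger)$, and put $b=F^+(u'\cup v')$ and $b'=F^+(u'\cup v)$. Any $y$ between $b$ and $b'$ satisfies the required inequalities.

The other requirements concern finitely many $s>\max u'$. Each asks that finitely many $U_{r,s}$ be mutually indiscernible over $ye_s$, where $e_s$ is a finite tuple from $M(I_{<s})$ and the previously chosen $y_{u''}$ with $u''\subseteq I_{<s}$. By admissibility so far, these sequences are mutually indiscernible over $Baa'e_s$. The Filling Lemma, applied with the part of $B^-$ below $a$, supplies such a $y$. Compactness now gives $y_{u'}$.

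Thus $\Phi$ has a good extension as in Lemma 5.4(2). Hence $M$ contains a tuple $G(u)$ with $b_\iota^-\prec G(u)\prec b_\iota^+$ for all $\iota$. It lies on neither side of the cut of $j$, a contradiction. ∎

The Claim also holds with the skeletons interchanged. Let $J'$ be the initial segment of $J$ consisting of the cuts with some $a_x$ above them, and define $I'\subseteq I$ symmetrically. Equality of cuts is then an isomorphism $I'\cong J'$.

If $J'\ne J$, some $b_x$ lies above all the $a_x$, so $I'=I$. Then $I$ is isomorphic to a proper initial segment of $J$, which is impossible because $J$ is $\lambda$-like. So $J'=J$, and symmetrically $I'=I$. ∎

## 6 The main theorem

**Theorem 6.1.** *Let $T$ be a complete unstable theory and $\kappa$ an infinite cardinal. Put $\theta=|T|^\kappa$ and $\lambda=(2^\theta)^+$. There are non-isomorphic models of $T$ of size $\lambda$ that are isomorphic in every $\kappa$-extension.*

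**Proof.** If $T$ has KIP, apply Theorem 4.4 to a Skolemization of $T$.

Otherwise take the orders $I_\varepsilon$ $(\varepsilon\in2^\lambda)$ of Lemma 2.2 and the models $M(I_\varepsilon)$ of Section 5. These models have size $\lambda$ and are all isomorphic in every $\kappa$-extension. By Theorem 5.5, they are pairwise non-isomorphic in $V$ once $B$ and the parameters from Theorem 5.1 are named. This is a countable set of constants, and an $L$-structure of size $\lambda$ has only $\lambda^{\aleph_0}=\lambda$ expansions by them. So the $L$-reducts fall into $2^\lambda$ isomorphism classes. ∎

Call a forcing *non-trivial* if it forces that the generic filter is not in $V$.

**Corollary 6.2.** *Every unstable theory has $\mathbb P$-twins for every non-trivial forcing $\mathbb P$. In particular, Farah's conjecture is true. If $T$ has the independence property and $T_1\supseteq T$ is consistent, the twins can be taken to be reducts of models of $T_1$.*

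**Proof.** The generic filter codes a new subset of $|\mathbb P|$. Apply Theorems 6.1 and 4.4. ∎

Nested transitive models of ZFC with the same sets of ordinals are equal. So we also obtain the following.

**Corollary 6.3.** *Let $V\subseteq V'$ be transitive models of ZFC with the same ordinals, and let $T\in V$ be unstable. If all non-isomorphic models of $T$ in $V$ remain non-isomorphic in $V'$, then $V=V'$.*

## 7 Some examples

The first example shows that Theorem 4.4 reaches beyond the independence property.

**Example 7.1.** *The theory of any non-trivial ordered abelian group has KIP.* Fix $g>0$. For $\eta\in N^{\le n}$ put
$$p_\eta=c_\eta=\sum_{m<|\eta|}\eta(m)N^{n-m-1}g,\qquad a_{m,i}=(i+1)N^{n-m-1}g.$$
These tuples give an $(n,N)$-system for $x-y<z$. Thus every non-empty pseudo-elementary class of real closed fields has twins for every non-trivial forcing.

The second shows that Theorem 4.4 does not extend to all unstable theories.

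**Example 7.2.** *The theory of dense linear orders without endpoints does not have KIP.* The orders isomorphic to each of their non-empty open intervals form a pseudo-elementary class, which has no Cohen twins by [5, Theorem 5.2]. So the conclusion of Theorem 4.4 fails for this theory, although that of Theorem 6.1 holds. In particular, the blueprint of Section 5 cannot be replaced by one for an arbitrary expansion of $T$.

Finally, instability cannot simply be dropped from Corollary 6.2. A countable classifiable theory has no twins for a forcing that preserves cardinals and adds no $\omega$-sequence; see [1] and [9]. The results above do not determine which forcings give twins for the stable theories that are not classifiable.

## References

[1] J. T. Baldwin, M. C. Laskowski and S. Shelah, Forcing isomorphism, *J. Symbolic Logic* 58 (1993), 1291–1301.

[2] J.-Y. Cai, M. Fürer and N. Immerman, An optimal lower bound on the number of variables for graph identification, *Combinatorica* 12 (1992), 389–410.

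[3] P. C. Eklof and A. H. Mekler, *Almost Free Modules: Set-theoretic Methods*, revised edition, North-Holland, 2002.

[4] R. Göbel and S. L. Wallutis, An algebraic version of the strong black box, *Algebra Discrete Math.* (2003), no. 3, 7–45.

[5] M. C. Laskowski and S. Shelah, Forcing isomorphism II, *J. Symbolic Logic* 61 (1996), 1305–1320; arXiv:math/0011169.

[6] K. R. Milliken, A Ramsey theorem for trees, *J. Combin. Theory Ser. A* 26 (1979), 215–237.

[7] S. Shelah, Classification theory for elementary classes with the dependence property—a modest beginning, *Sci. Math. Jpn.* 59 (2004), 265–316.

[8] S. Shelah, Black boxes, arXiv:0812.0656.

[9] S. Shelah, Twins: non-isomorphic models forced to be isomorphic. Part I, arXiv:2505.02088.

[10] P. Simon, Linear orders in NIP structures, *Adv. Math.* 393 (2021); arXiv:1807.07949.
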